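\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\qed}{\hbox{}\hfill$\Box$}

\title{Large eigenvalues of the Laplacian on forms under symplectic
and K\"ahler deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2m$.
We prove that, if $m\ge3$, the first positive eigenvalue of the Laplacian on
$1$-forms is unbounded among the metrics compatible with $\omega$. More
generally, the positive eigenvalues in all degrees $p$ with $|p-m|\ge2$ can be
made large simultaneously, with a finite number of possible exceptions. This
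number is bounded in terms of the kernel of the Lefschetz map, and is zero
when $(M,\omega)$ has the hard Lefschetz property.

On a K\"ahler class of a projective manifold, the first eigenvalue on functions
is bounded by a theorem of Bourguignon, Li and Yau. We prove that this fails
for forms. On every K\"ahler class of every smooth projective toric variety,
the first positive eigenvalue on $(p,q)$-forms is bounded if and only if
$|p-q|\le1$.
\end{abstract}

\section{Introduction and Statement of Results}

Let $(M,g)$ be a closed connected oriented Riemannian manifold of dimension
$n$, and let $\Delta_{g,p}=dd^*+d^*d$ be its Laplacian on $p$-forms. We write
$$0<\lambda_{1,p}(g)\le\lambda_{2,p}(g)\le\cdots\qquad\hbox{and}\qquad
0<\lambda'_{1,p}(g)\le\lambda'_{2,p}(g)\le\cdots$$
for the positive eigenvalues of $\Delta_{g,p}$ and for those of its
restriction to exact forms. By Hodge theory,
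\begin{equation}\label{hodge}
\{\lambda_{k,p}\}_{k\ge1}=\{\lambda'_{k,p}\}_{k\ge1}\cup
\{\lambda'_{k,p+1}\}_{k\ge1},\qquad \lambda'_{k,p}=\lambda'_{k,n+1-p},
\end{equation}
where the union counts multiplicities and the families of degree $0$ and
$n+1$ are empty. When $n=2m$, the whole positive spectrum is thus made of the
$m$ families $\{\lambda'_{k,p}\}_{k\ge1}$, $1\le p\le m$.

\medskip

On a surface, the area and the genus bound every eigenvalue ([YY], [K]). In
higher dimension, fixing the volume bounds neither $\lambda_{1,0}$ ([CD]) nor,
for $2\le p\le n-2$, the eigenvalue $\lambda_{1,p}$ ([GP]). One is therefore
led to fix some additional structure. For a conformal structure, Colbois and
El Soufi [CE] found that the outcome depends on the degree: at fixed volume,
$\lambda_{1,p}$ is bounded on a conformal class exactly when $p=0,1,n-1$ or
$n$.

\medskip

Their paper ends by asking what happens to forms in the K\"ahler and
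symplectic settings of [BLY] and [P]. Recall that a metric $g$ is
{\it compatible} with a symplectic form $\omega$ if $g=\omega(\cdot,J\cdot)$
for an almost complex structure $J$. All such metrics have the volume form
$\omega^m/m!$. For functions, the situation is as follows.

\begin{itemize}
\item[(i)] On each K\"ahler class of a projective manifold, $\lambda_{1,0}$
is bounded (Bourguignon, Li and Yau [BLY]), and so is every $\lambda_{k,0}$
(Kokarev [Ko]). Yuan [Y] has recently removed the projectivity assumption.

\item[(ii)] If $\omega$ is a symplectic form with integral class, then
$\lambda_{1,0}$ is bounded on the compatible metrics which are K\"ahler
(Polterovich [P]).

\item[(iii)] If $m\ge2$, then $\lambda_{1,0}$ is unbounded on the set of all
compatible metrics. This was proved for $T^4\times M'$ in [P], for
$T^2\times M'$ by Mangoubi [Ma], and in general by Buhovsky [B].
\end{itemize}

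{\it Problem: which of these statements survive on forms of positive degree?}

\medskip

We begin with (iii). Let $L:H^j(M,\R)\to H^{j+2}(M,\R)$ be the product with
$[\omega]$, and set
$$\kappa_p=\sum_{1\le s\le p/2}\dim\ker\big(L:H^{p-2s}(M,\R)\to
H^{p-2s+2}(M,\R)\big).$$
One always has $\kappa_0=\kappa_1=\kappa_2=0$. If $(M,\omega)$ has the hard
Lefschetz property, for instance if it admits a compatible K\"ahler metric,
then $\kappa_p=0$ for all $p\le m$. Our first theorem sends to infinity all
the families in (\ref{hodge}) but the middle one, up to $\kappa_p$ eigenvalues
in the $p$-th family.

\begin{theorem}\label{symp}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension
$2m\ge4$. For every $A>0$, there is a smooth metric $g_A$ compatible with
$\omega$ such that
$$\lambda'_{\kappa_p+1,\,p}(g_A)\ge A\qquad\hbox{for all } 1\le p\le m-1.$$
\end{theorem}

The case of exact $1$-forms is Buhovsky's theorem, of which we obtain a short
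proof. In terms of the full spectrum, the result reads as follows.

\begin{corollary}\label{corsymp}
The metric $g_A$ satisfies, for $0\le p\le m-2$ and
$k=\kappa_p+\kappa_{p+1}+1$,
$$\lambda_{k,p}(g_A)=\lambda_{k,2m-p}(g_A)\ge A.$$
In particular:
\begin{itemize}
\item[(a)] on every closed connected symplectic manifold of dimension at least
$6$,
$$\sup\{\lambda_{1,1}(g)\ |\ g\hbox{ compatible with }\omega\}=\infty;$$
\item[(b)] under the hard Lefschetz property, $\lambda_{1,p}(g_A)\ge A$ in all
the degrees $p$ such that $|p-m|\ge2$.
\end{itemize}
\end{corollary}

Note that (a) concerns the degree $p=1$, which the constructions of [GP] and
[CE] do not reach.

\medskip

We now turn to (i) and (ii). The Laplacian of a K\"ahler metric preserves the
bidegree, and we denote by $\lambda_k^{p,q}(g)$ its $k$-th positive eigenvalue
on $(p,q)$-forms, $0\le p,q\le m$. A nonconstant eigenfunction $f$ produces
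nonzero eigenforms with the same eigenvalue, namely $f\omega^j$ for $j\le m$,
and $\partial f\wedge\omega^j$, $\bar\partial f\wedge\omega^j$ for $j\le m-1$.
Hence
\begin{equation}\label{easy}
\lambda_k^{p,q}(g)\le\lambda_{k,0}(g)\qquad\hbox{if }|p-q|\le1.
\end{equation}
So (i) and (ii) hold in these bidegrees, and therefore in every total degree.
What remains of the problem is the range $|p-q|\ge2$. Our second theorem shows
that both statements fail in this whole range, already on ${\mathbb{CP}}^m$.

\begin{theorem}\label{kahler}
Let $M$ be a smooth projective toric variety of complex dimension $m\ge2$, and
let $\Omega$ be any K\"ahler class on $M$. For every $A>0$, there is a
K\"ahler metric $g_A\in\Omega$ such that
$$\lambda_1^{p,q}(g_A)\ge A\qquad\hbox{whenever }|p-q|\ge2.$$
Consequently,
$$\sup_{g\in\Omega}\lambda_1^{p,q}(g)<\infty\quad\Longleftrightarrow\quad
|p-q|\le1.$$
\end{theorem}

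The metrics are constructed with a fixed symplectic form and a varying
integrable complex structure, so the theorem also applies to the setting of
(ii). On $(0,q)$-forms, it says that the first positive eigenvalue of the
Dolbeault Laplacian is bounded for $q=0,1$ and for no other $q$. This is a
K\"ahler counterpart of the conformal theorem of [CE]. As in that paper, one
deduces that functions can account for an arbitrarily long part of the
spectrum on $1$-forms.

\begin{corollary}\label{corkahler}
Let $M$ and $\Omega$ be as in Theorem \ref{kahler}. For every integer $K\ge1$,
the class $\Omega$ contains a K\"ahler metric $g$ such that
$$\lambda_{2k-1,1}(g)=\lambda_{2k,1}(g)=\lambda_{k,0}(g)\qquad
\hbox{for all }k\le K.$$
The corresponding eigenspaces are spanned by the forms $df$ and $Jdf$, where
$f$ is an eigenfunction.
\end{corollary}

Three points are left open. First, we do not know whether the middle family
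$\lambda'_{k,m}$, which contributes to the degrees $m-1$, $m$ and $m+1$, is
bounded on compatible metrics when $m\ge2$. It is bounded when $m=1$. Second,
we do not know whether the shift by $\kappa_p$ is necessary. Third, we do not
know which non-toric K\"ahler manifolds satisfy the conclusion of Theorem
\ref{kahler}.

\section{Proof of Results}

To prove Theorem \ref{symp}, we contract the metric along isotropic directions
and dilate it along the conjugate ones. This deformation is due to
Polterovich [P]. We perform it inside a fine periodic array of disjoint tubes,
in a different set of directions for each tube. The div--curl argument of
Murat and Tartar [Mu] shows that, as the period tends to zero, a closed form
feels all the tubes at once. The resulting weighted problem is solved with the
elliptic complex of primitive forms studied by Tseng and Yau [TY].

To prove Theorem \ref{kahler}, we combine two deformations of a toric metric.
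The first makes the Hessian of the symplectic potential small away from the
boundary of the polytope, as is done in [AF] and [LS] to obtain large
invariant eigenvalues on functions. The second adds a large convex function to
the potential, as in [BFMN]. Here this function depends on a single,
irrational, linear form. The eigenvalues are then estimated by Cartan's
formula, in a way reminiscent of Gromov's argument for K\"ahler hyperbolic
manifolds [Gr].

\medskip

We shall use two elementary inequalities. First, let $\eta=\sum_{i\le k}
c_i\eta_i$ be a combination of the first $k$ orthonormal exact eigenforms of
degree $p$. Its coexact primitive has squared norm $\sum c_i^2/\lambda'_{i,p}$,
and it has the least norm among all primitives. Hence
\begin{equation}\label{primitive}
\|\eta\|_g^2\le\lambda'_{k,p}(g)\,\|\beta\|_g^2\qquad
\hbox{for every $\beta\in L^2$ with }d\beta=\eta .
\end{equation}
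Second, let $\alpha$ be a complex eigenform of norm one with eigenvalue
$\lambda$, and let $X$ be a smooth real vector field. Cartan's formula gives
$({\cal L}_X\alpha,\alpha)=(\iota_X\alpha,d^*\alpha)+(\iota_Xd\alpha,\alpha)$.
Since $\|d\alpha\|^2+\|d^*\alpha\|^2=\lambda$, we get
\begin{equation}\label{cartan}
|({\cal L}_X\alpha,\alpha)|^2\le2\lambda\,\sup_M|X|^2 .
\end{equation}

\medskip

\noindent{\it Proof of Corollary \ref{corsymp}.}
For $p\le m-2$, Theorem \ref{symp} and (\ref{hodge}) show that at most
$\kappa_p+\kappa_{p+1}$ positive eigenvalues on $p$-forms are smaller than
$A$. The Hodge star gives the same conclusion in degree $2m-p$. Statements (a)
and (b) follow from the vanishing of the relevant $\kappa_p$. \qed

\medskip

\noindent{\it Proof of Corollary \ref{corkahler}.}
By (i), we can choose $A>\sup_{g\in\Omega}\lambda_{K,0}(g)$. Let $g=g_A$. The
orthogonal complement of the harmonic $(0,1)$-forms is the sum of the images
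of $\bar\partial$ and $\bar\partial^*$. On the first summand, the eigenvalues
are the $\lambda_{k,0}(g)$. The operator $\bar\partial$ maps the second summand
injectively into the $(0,2)$-forms and commutes with the Laplacian, so the
eigenvalues there are at least $\lambda_1^{0,2}(g)\ge A$. Conjugation gives
the same description of the $(1,0)$-forms. \qed

\bigskip

\noindent{\it Proof of Theorem \ref{symp}.}
Fix a compatible metric $g_0$, with almost complex structure $J_0$. Norms
without subscript refer to $g_0$. The letter $C$ denotes constants which do
not depend on the parameters $t$ and $\eps$ introduced below.

We need some standard symplectic linear algebra. For $0\le j\le m$, let $P^j$
be the space of primitive $j$-forms, that is, of those annihilated by
$\omega^{m-j+1}\wedge$. These spaces are irreducible and pairwise
non-isomorphic representations of $Sp(2m,\R)$. The map $\omega\wedge$ is
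injective in degrees at most $m-1$. Every form $\eta$ of degree $p\le m$ has a
unique decomposition
$$\eta=\sum_{0\le r\le p/2}\omega^r\wedge\eta_r,\qquad\eta_r\in P^{p-2r},$$
which involves no metric. For $t\ge1$, we put
$$|\eta|_t^2=\sum_r t^{p-2r}|\eta_r|^2,\qquad
\|\eta\|_t^2=\int_M|\eta|_t^2\,\frac{\omega^m}{m!}.$$
Observe that $|\omega\wedge\zeta|_t=|\zeta|_t$ when $\deg\zeta\le m-2$.

Let $B^p$ be the Hilbert space of exact $p$-forms of class $L^2$. We first show
that the weighted norms have a spectral gap of order $t$.

\begin{lemma}\label{gap}
For $1\le p\le m-1$, there is a closed subspace $E_p\subset B^p$ of codimension
at most $\kappa_p$ with the following property. Every $\eta\in E_p$ has a
primitive $\alpha\in L^2$ such that, for all $t\ge1$,
$$\|\alpha\|_t^2\le\frac Ct\,\|\eta\|_t^2 .$$
\end{lemma}

\noindent{\it Proof.}
For a primitive form $\pi$, let $D\pi=(d\pi)_0$. If we identify $P^j$ with
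$\Lambda^j/(\omega\wedge\Lambda^{j-2})$, then $D$ is the operator induced by
$d$, so that $D^2=0$.

The symbol sequence of $D$ is exact at $P^j$ for $j\le m-1$ (see [TY]). Indeed,
let $\xi\ne0$ be a covector, let $\pi\in P^j$, and suppose that
$\xi\wedge\pi=\omega\wedge\sigma$. Then $\omega\wedge\xi\wedge\sigma=0$. Since
$\xi\wedge\sigma$ has degree $j\le m-1$, it vanishes, and
$\sigma=\xi\wedge\sigma'$. Therefore $\xi\wedge(\pi-\omega\wedge\sigma')=0$,
and $\pi$ is a multiple of $\xi$ modulo $\omega$.

The operator $D^*D+DD^*$ on $P^{p-1}$ is thus elliptic. Let $G$ be its Green
operator. Given $\eta\in B^p$, write $\eta=d\beta$ with $\beta$ in the Sobolev
space $H^1$. Then $\eta_0=D\beta_0$, and the primitive form $\pi=GD^*\eta_0$
satisfies
$$D\pi=\eta_0,\qquad\|\pi\|_{H^1}\le C\|\eta_0\|.$$
As $t^p\|\eta_0\|^2\le\|\eta\|_t^2$, it follows that
\begin{equation}\label{pi}
\|\pi\|_t^2=t^{p-1}\|\pi\|^2\le\frac Ct\|\eta\|_t^2,\qquad
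\|d\pi\|_t^2\le Ct^p\|d\pi\|^2\le C\|\eta\|_t^2 .
\end{equation}

If $p=1$, then $\eta=d\pi$, and we take $E_1=B^1$. If $p\ge2$, then
$$\eta-d\pi=\omega\wedge\zeta,$$
where the $(p-2)$-form $\zeta$ depends linearly and continuously on $\eta$. By
(\ref{pi}), $\|\zeta\|_t\le C\|\eta\|_t$. Moreover $\omega\wedge d\zeta=0$ in
the sense of distributions, so $\zeta$ is closed. Its class belongs to the
kernel of $L$, because $\omega\wedge\zeta$ is exact.

For $p=2$, this forces $\zeta=0$, and we take $E_2=B^2$. For $p\ge3$, we argue
by induction and set
$$E_p=\{\eta\in B^p\ |\ \zeta\in E_{p-2}\}.$$
This subspace is closed, and its codimension is at most
$\dim\ker(L|_{H^{p-2}})+\kappa_{p-2}=\kappa_p$. For $\eta\in E_p$, let
$\alpha'$ be the primitive of $\zeta$ given by the induction hypothesis. Then
$\alpha=\pi+\omega\wedge\alpha'$ is a primitive of $\eta$, and it satisfies the
required estimate. \qed

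\medskip

Next, we construct compatible metrics which reproduce the weighted norms.

\begin{lemma}\label{tubes}
There are smooth compatible metrics $g_{t,\eps}$, for $t\ge1$ and $\eps>0$,
with the following properties.
\begin{itemize}
\item[(a)] One has $(Ct)^{-1}g_0\le g_{t,\eps}\le Ct\,g_0$. Every form $\alpha$
of degree at most $m$ satisfies $|\alpha|^2_{g_{t,\eps}}\le C|\alpha|_t^2$.
\item[(b)] Fix $t$ and $1\le p\le m-1$. Suppose that, along a sequence
$\eps\to0$, the forms $\eta_\eps\in B^p$ satisfy
$\|\eta_\eps\|_{g_{t,\eps}}\le1$ and converge weakly in $L^2$ to $\eta$. Then
$\|\eta\|_t^2\le C$.
\end{itemize}
\end{lemma}

\noindent{\it Proof.}
{\it Step 1: the directions.}
Let $(e_1,f_1,\dots,e_m,f_m)$ be a symplectic basis of $\R^{2m}$, and let
$j,s\ge0$ satisfy $1\le j+2s\le m-1$. We say that the multivector
$$w=e_1\wedge\dots\wedge e_j\wedge(e_{j+1}\wedge f_{j+1})\wedge\dots\wedge
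(e_{j+s}\wedge f_{j+s})$$
has type $(j,s)$. Each such $w$ is considered together with its basis. Let
$h_{w,t}$ be the constant metric for which this basis is orthogonal, with
$$|e_i|^2=t^{-1},\quad|f_i|^2=t\quad(i\le j),\qquad
|e_i|^2=|f_i|^2=1\quad(i>j).$$
It is compatible with $\omega$, and $w$ has squared norm $t^{-j}$. Hence
\begin{equation}\label{stiff}
t^j\,\eta(w)^2\le|\eta|^2_{h_{w,t}}
\end{equation}
for every form $\eta$ of degree $j+2s$.

Fix $1\le p\le m-1$ and $r\le p/2$. Consider the $p$-forms on $\R^{2m}$ which
vanish on all the multivectors of type $(p-2s,s)$ with $s\le r$. They form an
$Sp(2m,\R)$-invariant subspace, which is therefore a sum of some of the spaces
$\omega^s\wedge P^{p-2s}$. None of those with $s\le r$ occurs. Indeed, in the
dual basis, the form $e^1\wedge\dots\wedge e^j$ is primitive, and
$\omega^s\wedge e^1\wedge\dots\wedge e^j$ takes the value $\pm s!$ on $w$.
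Thus $\eta_r=0$ on this subspace.

Rational symplectic bases are dense among all symplectic bases, so the subspace
is already defined by finitely many multivectors with rational bases. Let
${\cal W}$ be the finite set obtained by collecting them for all $p$ and $r$.
Then $|\eta_r|^2$ is at most a constant times the sum of the $\eta(w)^2$ over
those $w\in{\cal W}$ whose type is $(p-2s,s)$ with $s\le r$. Since $t\ge1$, we
obtain, for the Euclidean norm on $\R^{2m}$,
\begin{equation}\label{span}
\sum_rt^{p-2r}|\eta_r|^2\le C\sum_{w\in{\cal W},\ \deg w=p}t^{j(w)}\eta(w)^2,
\end{equation}
where $j(w)$ is the first entry of the type of $w$.

\smallskip

{\it Step 2: the metrics.}
The factors of $w\in{\cal W}$ span a rational subspace. It projects onto a
subtorus $T_w$ of $\R^{2m}/\Z^{2m}$ of dimension at most $m-1$. Each sum
$T_w+T_{w'}$ has dimension less than $2m$, so generic translates of the $T_w$
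are pairwise disjoint. This is where the restriction $p\le m-1$ is essential.
We may therefore choose smooth $T_w$-invariant functions $\chi_w$ and $\rho_w$
on the torus such that
\begin{itemize}
\item $\chi_w\ge0$, and $\chi_w$ has mean value $1$;
\item $0\le\rho_w\le1$, and $\rho_w=1$ on the support of $\chi_w$;
\item the supports of the $\rho_w$ are pairwise disjoint.
\end{itemize}
We regard them as periodic functions on $\R^{2m}$.

Choose finitely many disjoint open sets $U_a$ which cover $M$ up to a null set,
each of them relatively compact in a Darboux chart with coordinates $x$. Choose
functions $\psi_{a,\eps}\in C_c^\infty(U_a,[0,1])$ which are equal to $1$ on
any given compact subset of $U_a$ when $\eps$ is small enough.

The compatible metrics are exactly the metrics $g_0(e^S\cdot,\cdot)$, where $S$
is $g_0$-symmetric and anticommutes with $J_0$. These are linear conditions on
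$S$. On $U_a$, write $h_{w,t}=g_0(e^{S_{w,t}}\cdot,\cdot)$ and put
$$S=\psi_{a,\eps}\sum_{w\in{\cal W}}\rho_w(x/\eps)\,S_{w,t}.$$
Extend $S$ by zero outside the $U_a$, and let
$g_{t,\eps}=g_0(e^S\cdot,\cdot)$. This is a smooth compatible metric.

The eigenvalues of $e^{S_{w,t}}$ lie between $(Ct)^{-1}$ and $Ct$. At each
point, at most one term in the sum is nonzero, so the same bounds hold for
$e^S$. This is the first assertion in (a). The form $\omega$ has norm $\sqrt m$
in every compatible metric. Hence, for a form $\alpha$ of degree $p\le m$,
$$|\omega^r\wedge\alpha_r|^2_{g_{t,\eps}}\le C|\alpha_r|^2_{g_{t,\eps}}
\le Ct^{p-2r}|\alpha_r|^2 .$$
Summing over $r$ gives the second assertion.

\smallskip

{\it Step 3: the limit.}
Let $\eta_\eps$ and $\eta$ be as in (b), and let $\beta_\eps$ be the
$g_0$-coexact primitive of $\eta_\eps-\eta$. It tends to zero weakly in $H^1$.
By Rellich's theorem,
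\begin{equation}\label{rellich}
\eta_\eps=\eta+d\beta_\eps,\qquad\|\beta_\eps\|\to0 .
\end{equation}
Let $w=v_1\wedge\dots\wedge v_p\in{\cal W}$ and $\phi\in C_c^\infty(U_a)$. In
the chart,
$$d\beta_\eps(w)=\sum_i(-1)^{i-1}\,\partial_{v_i}
\big(\beta_\eps(v_1,\dots,\widehat{v_i},\dots,v_p)\big).$$
The function $\chi_w(x/\eps)$ is annihilated by each $\partial_{v_i}$. An
integration by parts therefore differentiates only $\phi$, and
(\ref{rellich}) gives
$$\int\phi\,\chi_w(x/\eps)\,d\beta_\eps(w)\,dx\to0.$$
On the other hand, $\chi_w(x/\eps)$ tends to $1$ in the weak-$*$ topology of
$L^\infty$. Hence
$$\int\phi\,\chi_w(x/\eps)\,\eta_\eps(w)\,dx\to\int\phi\,\eta(w)\,dx .$$

For small $\eps$, we have $g_{t,\eps}=h_{w,t}$ wherever
$\phi\,\chi_w(x/\eps)\ne0$. By (\ref{stiff}) and the Cauchy--Schwarz
inequality, the left-hand side is at most
$t^{-j(w)/2}\,\|\phi\|_{L^2}\sup\chi_w$ in absolute value. Since $\phi$ is
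arbitrary,
$$t^{j(w)}\int_{U_a}\eta(w)^2\,dx\le(\sup\chi_w)^2 .$$
On each $U_a$, the metric $g_0$ is comparable to the Euclidean one. Summing
over $w$ and $a$ and using (\ref{span}), we get $\|\eta\|_t^2\le C$. \qed

\medskip

We can now conclude. Fix $t\ge1$ and $1\le p\le m-1$, and write
$\lambda_\eps=\lambda'_{\kappa_p+1,p}(g_{t,\eps})$. Take a sequence $\eps\to0$
along which $\lambda_\eps$ tends to its lower limit. Since $E_p$ has
codimension at most $\kappa_p$, the span of the first $\kappa_p+1$ exact
eigenforms of $g_{t,\eps}$ contains a form $\eta_\eps\in E_p$ with
$\|\eta_\eps\|_{g_{t,\eps}}=1$.

As $t$ is fixed, the metrics $g_{t,\eps}$ are uniformly equivalent to $g_0$.
After passing to a subsequence, $\eta_\eps$ thus converges weakly in $L^2$ to
some $\eta\in E_p$. Lemma \ref{tubes}(b) gives $\|\eta\|_t^2\le C$, and Lemma
\ref{gap} then gives a primitive $\alpha$ of $\eta$ with
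$\|\alpha\|_t^2\le C/t$.

With $\beta_\eps$ as in (\ref{rellich}), the form $\alpha+\beta_\eps$ is a
primitive of $\eta_\eps$. By (\ref{primitive}) and Lemma \ref{tubes}(a),
$$\frac1{\lambda_\eps}\le\|\alpha+\beta_\eps\|^2_{g_{t,\eps}}
\le C\|\alpha\|_t^2+C\|\beta_\eps\|_t^2\le\frac Ct+o(1).$$
We have proved that
$$\liminf_{\eps\to0}\lambda'_{\kappa_p+1,p}(g_{t,\eps})\ge t/C
\qquad\hbox{for all }1\le p\le m-1.$$
It suffices to take $t$ large, and then $\eps$ small. \qed

\bigskip

\noindent{\it Proof of Theorem \ref{kahler}.}
The boundedness for $|p-q|\le1$ follows from (\ref{easy}) and [BLY], so only
the first assertion has to be proved.

By averaging, $\Omega$ contains a K\"ahler form $\omega$ which is invariant
under the compact torus ${\mathbb T}=\R^m/2\pi\Z^m$. Let
$$\Pi=\{x\in\R^m\ |\ l_a(x)\ge0,\ 1\le a\le N\},\qquad
l_a(x)=\langle\nu_a,x\rangle+c_a,$$
be its moment polytope, where the $\nu_a$ are the primitive inward normals to
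the facets. The open orbit $M^\circ$ has full measure, and is identified with
$\Pi^\circ\times{\mathbb T}$ in such a way that
$\omega=\sum dx_i\wedge d\theta_i$.

We use the following description of toric metrics, due to Guillemin [Gu] and
Abreu ([A], Theorem 2.8 and Appendix A). Let $u$ be a function on $\Pi^\circ$
with positive definite Hessian $H=(H_{ij})$. Assume that
$u-\frac12\sum l_a\log l_a$ is smooth on $\Pi$, and that $\det H\cdot\prod l_a$
extends to a smooth positive function on $\Pi$. Then
$$g_u=\sum_{i,j}\big(H_{ij}\,dx_i\,dx_j+(H^{-1})_{ij}\,d\theta_i\,d\theta_j\big)$$
extends to a smooth invariant K\"ahler metric on $M$ with K\"ahler form
$\omega$. Its $(1,0)$-forms are spanned by the forms
$\sum_jH_{ij}\,dx_j+\ii\,d\theta_i$. Moreover, its complex structure is
identified with the original one by a diffeomorphism which acts trivially on
cohomology. It is therefore enough to find $u$ such that $g_u$ has the required
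eigenvalues.

\smallskip

{\it Step 1: the metrics.}
For $\delta>0$ and $s>0$, let
$$F(s)=\frac12\big(s\log s-(s+\delta)\log(s+\delta)\big).$$
Then
$$F'(s)=-\frac12\log\Big(1+\frac\delta s\Big),\qquad
F''(s)=\frac{\delta}{2s(s+\delta)} .$$
Both $|F'|$ and $F''$ are decreasing. The inequality
$\log^2(1+y)\le y^2/(1+y)$, valid for $y\ge0$, gives
\begin{equation}\label{F}
F'(s)^2\le\frac\delta2\,F''(s).
\end{equation}
Fix a vector $v\in\R^m$ whose coordinates are linearly independent over
${\mathbb Q}$. For $R>0$, set
$$u(x)=\sum_aF(l_a(x))+\frac R2\langle v,x\rangle^2 .$$
Its Hessian is
$$H=Q+R\,v\otimes v,\qquad Q=\sum_aF''(l_a)\,\nu_a\otimes\nu_a .$$
The $\nu_a$ span $\R^m$ and the $l_a$ are bounded on $\Pi$. Hence
$Q\ge c\,{\rm Id}$ on $\Pi^\circ$, with a constant $c>0$ which depends on
$\delta$ but not on $R$.

The function $u-\frac12\sum l_a\log l_a$ is smooth on $\Pi$. By the
Cauchy--Binet formula, $\det H$ is a sum of nonnegative terms indexed by the
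$m$-element subsets of the family $(\nu_1,\dots,\nu_N,v)$. Each term contains
each $F''(l_a)$ at most once, so $\det H\cdot\prod l_a$ is smooth on $\Pi$. It
is positive at every $x\in\Pi$: it is enough to consider the term formed by the
$m$ normals at a vertex of the smallest face containing $x$. Thus $g=g_u$ is a
smooth K\"ahler metric on $M$.

For $\xi\in\R^m$, the Killing field $X_\xi=\sum\xi_i\,\partial/\partial\theta_i$
satisfies
\begin{equation}\label{norm}
|X_\xi|^2=\langle H^{-1}\xi,\xi\rangle
=\sup_{y\ne0}\frac{\langle\xi,y\rangle^2}{\langle Hy,y\rangle}.
\end{equation}
In particular, $|X_\xi|^2\le|\xi|^2/c$ and $|X_v|^2\le1/R$ everywhere on $M$.

The torus acts by holomorphic isometries, so each eigenspace on $(p,q)$-forms
splits into weight spaces. It thus suffices to bound from below the eigenvalue
$\lambda$ of an eigenform $\alpha$ of bidegree $(p,q)$ and norm one such that
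$${\cal L}_{X_\xi}\alpha=\ii\,\langle k,\xi\rangle\,\alpha
\qquad\hbox{for all }\xi\in\R^m,$$
where $k\in\Z^m$. By conjugation, we may assume that $p-q\ge2$.

\smallskip

{\it Step 2: the weights $k\ne0$.}
Applying (\ref{cartan}) to $X_k$ and to $X_v$, we obtain
\begin{equation}\label{nonzero}
2\lambda\ge\max\big\{c\,|k|^2,\ R\,\langle k,v\rangle^2\big\}.
\end{equation}

\smallskip

{\it Step 3: the weight $k=0$.}
Here we apply (\ref{cartan}) to the smooth vector fields
$$Y_\eps=\sum_aF'(l_a+\eps)\,X_{\nu_a},\qquad\eps>0 .$$
For $y\in\R^m$, the monotonicity of $|F'|$, the Cauchy--Schwarz inequality and
(\ref{F}) give
$$\Big(\sum_aF'(l_a+\eps)\langle\nu_a,y\rangle\Big)^2
\le\Big(\sum_a\frac{F'(l_a)^2}{F''(l_a)}\Big)\langle Qy,y\rangle
\le\frac{N\delta}2\,\langle Hy,y\rangle .$$
By (\ref{norm}), it follows that
\begin{equation}\label{Y}
\sup_M|Y_\eps|^2\le N\delta/2 .
\end{equation}

Recall that ${\cal L}_{fX}\alpha=f{\cal L}_X\alpha+df\wedge\iota_X\alpha$.
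Since $\alpha$ is invariant, we get on $M^\circ$
$${\cal L}_{Y_\eps}\alpha={\cal D}_{Q_\eps}\alpha,\qquad
Q_\eps=\sum_aF''(l_a+\eps)\,\nu_a\otimes\nu_a,$$
where, for a symmetric matrix $S$, we denote by ${\cal D}_S$ the derivation
$${\cal D}_S=\sum_{i,j}S_{ij}\,dx_j\wedge\iota_{\partial/\partial\theta_i}.$$

Let us compute $\langle{\cal D}_S\alpha,\alpha\rangle$ at a point of $M^\circ$.
After a linear change of the $x_i$ and the dual change of the $d\theta_i$, we
may assume that $H={\rm Id}$ and $S={\rm diag}(\gamma_1,\dots,\gamma_m)$ at
this point. The forms $\tau_i=(dx_i+\ii\,d\theta_i)/\sqrt2$ are then an
orthonormal basis of the $(1,0)$-forms, and
$${\cal D}_S\tau_i=\frac{\ii}2\,\gamma_i(\tau_i+\bar\tau_i),\qquad
{\cal D}_S\bar\tau_i=-\frac{\ii}2\,\gamma_i(\tau_i+\bar\tau_i).$$
Write $\alpha=\sum\alpha_{IK}\,\tau_I\wedge\bar\tau_K$, with $|I|=p$ and
$|K|=q$. The terms of ${\cal D}_S\alpha$ of bidegree other than $(p,q)$ are
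orthogonal to $\alpha$. Therefore
\begin{equation}\label{point}
\langle{\cal D}_S\alpha,\alpha\rangle=\frac{\ii}2\sum_{I,K}
\Big(\sum_{i\in I}\gamma_i-\sum_{i\in K}\gamma_i\Big)|\alpha_{IK}|^2 .
\end{equation}

Since $0\le Q_\eps\le Q\le H$, the numbers $\gamma_i$ associated with $Q_\eps$
lie in $[0,1]$. Moreover, $Q_\eps\to Q$ pointwise on $M^\circ$. By
(\ref{point}) and dominated convergence,
$$({\cal L}_{Y_\eps}\alpha,\alpha)\to
\int_{M^\circ}\langle{\cal D}_Q\alpha,\alpha\rangle\qquad
\hbox{as }\eps\to0 .$$
Now $H-Q$ has rank one. Hence all the numbers $\gamma_i$ associated with $Q$
are equal to $1$, except for one, which lies in $[0,1]$. Whatever the value of
$R$, this gives
$$\sum_{i\in I}\gamma_i-\sum_{i\in K}\gamma_i\ge(p-1)-q\ge1 .$$
The limit above thus has modulus at least $1/2$. Together with (\ref{cartan})
and (\ref{Y}), this yields
\begin{equation}\label{zero}
\lambda\ge\frac1{4N\delta}.
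\end{equation}

\smallskip

{\it Step 4: choice of the parameters.}
Take $\delta=1/(4NA)$, which determines $c$. By (\ref{zero}), we have
$\lambda\ge A$ when $k=0$, for every $R$. By (\ref{nonzero}), we also have
$\lambda\ge A$ when $c|k|^2\ge2A$. Only finitely many nonzero weights $k$
remain, and each of them satisfies $\langle k,v\rangle\ne0$ by the choice of
$v$. For $R$ large enough, (\ref{nonzero}) gives $\lambda\ge A$ for these
weights too. Neither $\delta$ nor $R$ depends on $(p,q)$, and the theorem is
proved. \qed

\begin{thebibliography}{BFMN}

\bibitem[A]{A} M. Abreu, K\"ahler geometry of toric manifolds in symplectic
coordinates, {\it Fields Inst. Commun.} 35 (2003), 1--24.

\bibitem[AF]{AF} M. Abreu and P. Freitas, On the invariant spectrum of
$S^1$-invariant metrics on $S^2$, {\it Proc. London Math. Soc.} 84 (2002),
213--230.

\bibitem[BFMN]{BFMN} T. Baier, C. Florentino, J. Mour\~ao and J. P. Nunes,
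Toric K\"ahler metrics seen from infinity, quantization and compact tropical
amoebas, {\it J. Differential Geom.} 89 (2011), 411--454.

\bibitem[BLY]{BLY} J.-P. Bourguignon, P. Li and S.-T. Yau, Upper bound for the
first eigenvalue of algebraic submanifolds, {\it Comment. Math. Helv.} 69
(1994), 199--207.

\bibitem[B]{B} L. Buhovsky, Unboundedness of the first eigenvalue of the
Laplacian in symplectic category, {\it J. Topol. Anal.} 5 (2013), 13--56.

\bibitem[CD]{CD} B. Colbois and J. Dodziuk, Riemannian metrics with large
$\lambda_1$, {\it Proc. Amer. Math. Soc.} 122 (1994), 905--906.

\bibitem[CE]{CE} B. Colbois and A. El Soufi, Eigenvalues of the Laplacian
acting on $p$-forms and metric conformal deformations, {\it Proc. Amer. Math.
Soc.} 134 (2006), 715--721.

\bibitem[GP]{GP} G. Gentile and V. Pagliara, Riemannian metrics with large
first eigenvalue on forms of degree $p$, {\it Proc. Amer. Math. Soc.} 123
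(1995), 3855--3858.

\bibitem[Gr]{Gr} M. Gromov, K\"ahler hyperbolicity and $L_2$-Hodge theory,
{\it J. Differential Geom.} 33 (1991), 263--292.

\bibitem[Gu]{Gu} V. Guillemin, Kaehler structures on toric varieties,
{\it J. Differential Geom.} 40 (1994), 285--309.

\bibitem[Ko]{Ko} G. Kokarev, Bounds for Laplace eigenvalues of K\"ahler
metrics, {\it Adv. Math.} 365 (2020), 107061.

\bibitem[K]{K} N. Korevaar, Upper bounds for eigenvalues of conformal metrics,
{\it J. Differential Geom.} 37 (1993), 73--93.

\bibitem[LS]{LS} E. Legendre and R. Sena-Dias, Toric aspects of the first
eigenvalue, {\it J. Geom. Anal.} 28 (2018), 2395--2421.

\bibitem[Ma]{Ma} D. Mangoubi, Spectral flexibility of symplectic manifolds
$T^2\times M$, {\it Math. Ann.} 341 (2008), 1--13.

\bibitem[Mu]{Mu} F. Murat, Compacit\'e par compensation, {\it Ann. Scuola Norm.
Sup. Pisa} 5 (1978), 489--507.

\bibitem[P]{P} L. Polterovich, Symplectic aspects of the first eigenvalue,
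{\it J. reine angew. Math.} 502 (1998), 1--17.

\bibitem[TY]{TY} L.-S. Tseng and S.-T. Yau, Cohomology and Hodge theory on
symplectic manifolds: II, {\it J. Differential Geom.} 91 (2012), 417--443.

\bibitem[YY]{YY} P. Yang and S.-T. Yau, Eigenvalues of the Laplacian of compact
Riemann surfaces and minimal submanifolds, {\it Ann. Scuola Norm. Sup. Pisa} 7
(1980), 55--63.

\bibitem[Y]{Y} Y. Yuan, Upper bounds of the Laplace spectrum on compact
K\"ahler manifolds, arXiv:2609.15593 (2026).

\end{thebibliography}

\end{document}
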